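\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[height=8.8in,width=6.45in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\D}{\mathsf D}
\newcommand{\X}{\mathsf X}

\begin{document}

\begin{titlepage}
\vspace*{20mm}
\begin{center}
{\LARGE\bf Connected Wilson loop correlators at strong coupling\\[2mm]
and any genus in $\mathcal N=2$ quiver gauge theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{15mm}
\begin{abstract}
We study coincident half-BPS Wilson loops in the $\mathcal N=2$ quiver theory with gauge group $SU(N)^M$ at its orbifold point. Starting from the localization matrix model, we derive the leading strong coupling term of the connected correlator of any number of loops, with any twists, at every order in $1/N$. It is the product of one ratio of Gamma functions for each loop and of a Hodge integral over the moduli space of $\mathbb Z_M$ covers of curves. In the planar limit we sum these integrals into an elementary generating function. This determines the irreducible correlators, which earlier analyses had to exclude, and shows exactly when the factorization rule known for two and three loops continues to hold. Beyond the planar limit we find the first correction to the twisted 2-point function, and we recover the known corrections to the single loop and to the free energy for all $M$.
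\end{abstract}
\end{titlepage}

\tableofcontents

\section{Introduction}

Supersymmetric localization \cite{Pestun} reduces many observables of four-dimensional $\mathcal N=2$ theories to matrix integrals, and so gives rare access to strong coupling. A natural testing ground is the $\mathbb Z_M$ orbifold of $\mathcal N=4$ SYM, which is dual to strings on $AdS_5\times S^5/\mathbb Z_M$ \cite{KS}. Its twisted sectors differ from $\mathcal N=4$ SYM already in the planar limit. Their dependence on the 't Hooft coupling $\lambda$ is carried by a semi-infinite matrix $\X$ built from Bessel functions \cite{Billo1,Billo2,BKT1}.

Wilson loops in this theory were studied in \cite{ReySuyama,Zarembo,Ouyang,GalvagnoPreti}. Pini and Vallarino \cite{PV} then computed the planar correlators of $n$ coincident twisted loops that are \emph{reducible}, meaning that they split into 2-point functions and at most one 3-point function. They found that at strong coupling each twisted loop multiplies the $\mathcal N=4$ answer by a constant, whose general form they conjectured and tested numerically. They left open the irreducible correlators, a criterion for recognizing them, and the non-planar corrections.

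The 2- and 3-point functions are now well understood. De Lillo and Pini \cite{DLP}, building on \cite{DSPV}, gave an analytic method for the strong coupling expansion of the planar building blocks to any order. They also derived the planar connected 4-point function of single traces, but they explicitly exclude irreducible Wilson loop configurations. Bercini et al.\ \cite{BBKLP} obtained planar correlators of up to three loops for arbitrary conformal quivers and couplings. Beyond the planar limit, the first few orders of the free energy and of a single loop were computed by Beccaria, Korchemsky and Tseytlin \cite{BKT2} for $M=2$, and by Beccaria and Korchemsky \cite{BK} for general $M$.

In this article we remove the restrictions on the number of loops, on their twists and on the order in $1/N$. Our main result is equation \eqref{main} together with \eqref{hodge}. It gives the leading large-$\lambda$ term of every connected correlator at every genus as a Hodge integral. For planar correlators of fundamental loops we obtain the elementary generating function \eqref{gen}. We also prove that the rule of \cite{PV} extends to a connected planar correlator of twisted loops if and only if $\sum_i\alpha_i=M$ or $\sum_i(M-\alpha_i)=M$, where the $\alpha_i$ are the twists. To our knowledge these results are new. The 2- and 3-point functions are not, and we rederive them only as a first step.

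Several ingredients are borrowed. The Feynman rules for the double-trace interaction are those of \cite{BKT2,BK}, where the relevance of the spectral edge at strong coupling was also recognized. Wiener--Hopf factorization was applied to these quivers in \cite{Zarembo,Ouyang,BKT1}. The link between the edge of the Gaussian model and intersection numbers is described in \cite{Okounkov}, and the link between deformed propagators and classes on moduli space in \cite{Eynard,DOSS}. The planar resummation uses the methods of \cite{Givental,CCIT}.

The plan is the following. Section \ref{sec:theory} defines the observables. Section \ref{sec:mm} writes their $1/N$ expansion as a sum over graphs, exactly in $\lambda$. Section \ref{sec:23} gives the strong coupling limit of the elements of these graphs and applies it to two and three loops. Section \ref{sec:npt} contains the general result, Section \ref{sec:planar} its planar consequences, and Section \ref{sec:concl} some final comments. The longer proofs are in three appendices.

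\section{The quiver theory and its Wilson loops}
\label{sec:theory}

The theory has $M$ nodes $I=0,\dots,M-1$, each with an $SU(N)$ vector multiplet, and a bi-fundamental hypermultiplet between consecutive nodes. All the 't Hooft couplings equal $\lambda$, and we write $\Lambda=\sqrt\lambda$. After localization the circular half-BPS loop at node $I$ becomes a trace of a traceless Hermitian matrix $a_I$ \cite{Pestun}. We consider the combinations of definite twist
\begin{equation}
W_\alpha(u)=\frac1{N\sqrt M}\sum_{I=0}^{M-1}\rho^{\alpha I}\tr\exp\Big(\frac{u\Lambda\,a_I}{\sqrt{2N}}\Big),\qquad \rho=e^{2\pi i/M},\quad \alpha=0,\dots,M-1 .
\end{equation}
The parameter $u>0$ is the winding number when it is an integer, and $W_\alpha\equiv W_\alpha(1)$ is the fundamental loop. Twists are added modulo $M$. We set
\begin{equation}
q_\alpha=\frac\alpha M,\qquad s_\alpha=\sin^2(\pi q_\alpha),\qquad b_\alpha=q_\alpha(1-q_\alpha).
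\end{equation}
Connected correlators vanish unless $\sum_i\alpha_i=0$ mod $M$, which we assume from now on. They have the genus expansion
\begin{equation}
\label{genus}
\big\langle W_{\alpha_1}(u_1)\cdots W_{\alpha_n}(u_n)\big\rangle^c=\sum_{h\ge0}N^{2-2h-2n}\,C_{h,n}.
\end{equation}
As usual, instantons are dropped and \eqref{genus} is a formal series in $1/N$. Strong coupling always means $\lambda\to\infty$ in a given coefficient $C_{h,n}$, at fixed $M$ and $u_i$.

\section{The matrix model}
\label{sec:mm}

\subsection{The \texorpdfstring{$\mathcal P$}{P}-basis}

With $T_k$ the Chebyshev polynomials, define for $k\ge1$
\begin{equation}
\mathcal P_{I,k}=\frac2{\sqrt k}\Big[\tr T_k\Big(\frac{a_I}{\sqrt{2N}}\Big)+\frac N2\delta_{k,2}\Big],\qquad
\mathcal P_{\alpha,k}=\frac1{\sqrt M}\sum_I\rho^{\alpha I}\mathcal P_{I,k},\qquad e_k(u)=\sqrt k\,I_k(\Lambda u).
\end{equation}
The expansion $e^{xy}=I_0(x)+2\sum_{k\ge1}I_k(x)T_k(y)$ gives, at finite $N$,
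\begin{equation}
\label{WP}
W_\alpha(u)=\delta_{\alpha,0}\sqrt M\,\frac{2I_1(\Lambda u)}{\Lambda u}+\frac1N\sum_{k\ge1}e_k(u)\,\mathcal P_{\alpha,k}.
\end{equation}
The $e_k$ are orthonormal for the scalar product
\begin{equation}
\label{product}
\langle f,g\rangle=\int_{-\infty}^{\infty}\frac{dy}{|y|}\,\overline{f(iy)}\,g(iy).
\end{equation}
The weight of the matrix model is $\exp(-\sum_I\tr a_I^2-S_{\rm int})$, and the partition function $\mathcal Z$ is normalized to one for $S_{\rm int}=0$. The one-loop determinant gives \cite{Billo1,Billo2}
\begin{equation}
S_{\rm int}=\frac{N^2}2\sum_{\alpha}\langle W_\alpha,V_\alpha W_\alpha\rangle=-\frac12\sum_\alpha s_\alpha\,\mathcal P_\alpha^\dagger\,\X\,\mathcal P_\alpha,\qquad V_\alpha(iy)=\frac{s_\alpha}{\sinh^2\pi y}.
\end{equation}
Here $\mathcal P_{\alpha,1}=0$ by tracelessness, and $-s_\alpha\X_{k,l}=\langle e_k,V_\alpha e_l\rangle$ for $k,l\ge2$. This is the matrix $\X$ of \cite{PV}. It is bounded and non-positive, and it does not mix even and odd indices. We define
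\begin{equation}
\label{D}
\D^{(\alpha)}_{k,l}=\Big(\frac1{1-s_\alpha\X}\Big)_{k,l}\quad(k,l\ge2),\qquad \D^{(\alpha)}_{1,l}=\D^{(\alpha)}_{l,1}=0 .
\end{equation}

\subsection{The genus expansion as a sum over graphs}

In the Gaussian $U(N)$ model at one node, the connected correlators of the $\mathcal P_k$ are
\begin{equation}
\label{gauss}
\langle\mathcal P_{k_1}\cdots\mathcal P_{k_n}\rangle^c_0=\delta_{n,2}\,\delta_{k_1,k_2}+\sum_{h:\,2h-2+n>0}N^{2-2h-n}\sqrt{k_1\cdots k_n}\;\mathcal N_{h,n}(k_1,\dots,k_n),
\end{equation}
where $\mathcal N_{h,n}$ is Norbury's count of lattice points in moduli space \cite{Norbury1,Norbury2,ACNP}. We need the following facts from \cite{Norbury1}. The function $\mathcal N_{h,n}$ vanishes when $\sum k_i$ is odd. For each other choice of the parities of the $k_i$ it is a polynomial of degree $3h-3+n$ in the $k_i^2$. Its top degree part does not depend on that choice, and equals
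\begin{equation}
\label{top}
\frac1{2^{5h-6+2n}}\sum_{m_1+\dots+m_n=3h-3+n}\ \prod_i\frac{k_i^{2m_i}}{m_i!}\int_{\Mb_{h,n}}\psi_1^{m_1}\cdots\psi_n^{m_n}.
\end{equation}
Here $\Mb_{h,n}$ is the moduli space of stable curves and the $\psi_i$ are the cotangent line classes. For example $\mathcal N_{0,3}=1$ and $\mathcal N_{1,1}=(k^2-4)/48$ when $\sum k_i$ is even.

To include the interaction, write the Gaussian generating function of all the nodes as $\exp(\frac12j^2+U(j))$, where $U$ collects the sum over $h$ in \eqref{gauss}. Impose tracelessness by adding $\frac\kappa2\sum_I\mathcal P_{I,1}^2$ to the action and letting $\kappa\to\infty$. The perturbation is then a non-negative quadratic form $\frac12\mathcal P\,\mathsf V\mathcal P$. Inserting it amounts to averaging over $j\to j+i\xi$, with $\xi$ Gaussian of covariance $\mathsf V$. Completing the square in $\xi$ we obtain
\begin{equation}
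\big\langle e^{j\cdot\mathcal P}\big\rangle\ \propto\ e^{\frac12j\,\D\,j}\,\Big[e^{\frac12\partial\,(\D-1)\,\partial}\,e^{U}\Big](\D j),\qquad \D=\frac1{1+\mathsf V}.
\end{equation}
For $\kappa\to\infty$ the matrix $\D$ becomes \eqref{D} in each twisted sector.

Taking the logarithm and using \eqref{WP} gives first of all
\begin{equation}
C_{0,2}=K(u_1,u_2)\equiv\sum_{k,l}e_k(u_1)\,\D^{(\alpha_1)}_{k,l}\,e_l(u_2).
\end{equation}
For $2h-2+n>0$ it gives a finite sum over \emph{stable graphs} $\mathcal G$. These are connected graphs with $n$ labelled legs and $\ell(\mathcal G)$ loops. Each vertex $\mathsf v$ has a valence $n_{\mathsf v}$ and a genus $h_{\mathsf v}$, with $2h_{\mathsf v}-2+n_{\mathsf v}>0$ and $\sum h_{\mathsf v}+\ell(\mathcal G)=h$. Every half-edge carries a twist and an index $k\geq 1$. The two halves of an edge have opposite twists $\pm\beta$, and the twists at each vertex add up to zero. The sum over nodes gives $M^{1-n_{\mathsf v}/2}$ at each vertex, so that
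\begin{equation}
\label{exact}
C_{h,n}=\sum_{\mathcal G}\frac{M^{1-\frac n2-\ell(\mathcal G)}}{|{\rm Aut}\,\mathcal G|}\sum_{\{\beta\},\{k\}}\ \prod_{\mathsf v}\mathcal V_{h_{\mathsf v},n_{\mathsf v}}(k)\prod_{\rm edges}\big(\D^{(\beta)}-1\big)_{k,k'}\prod_{i=1}^n\sum_le_l(u_i)\,\D^{(\alpha_i)}_{l,k_i},
\end{equation}
with $\mathcal V_{h,n}=\sqrt{k_1\cdots k_n}\,\mathcal N_{h,n}$. All the sums converge (Appendix \ref{app:A}), and \eqref{exact} holds for every $\lambda$. For $n=0$ and $h\ge2$, the graphs with at least one edge give the coefficient of $N^{2-2h}$ in $\log\mathcal Z$.

\section{The 2- and 3-point functions}
\label{sec:23}

By the properties of $\mathcal N_{h,n}$, every vertex is a finite combination of products of the sequences
\begin{equation}
\label{nu}
(\nu^\epsilon_m)_k=\frac{\epsilon^k\sqrt k\,(k^2-1)^m}{2^m\,m!\,\Lambda^{m+\frac12}},\qquad \epsilon=\pm,\quad m\ge0 .
\end{equation}
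The sign $\epsilon$ labels the two ends of the eigenvalue distribution. Hence \eqref{exact} is a polynomial in the leg and edge factors
\begin{equation}
L^\epsilon_m(u)=\sum_ke_k(u)\,(\D\nu^\epsilon_m)_k,\qquad E^{\epsilon\epsilon'}_{m,m'}=\nu^\epsilon_m\cdot(\D-1)\,\nu^{\epsilon'}_{m'},
\end{equation}
where the twist is understood.

\subsection{Strong coupling limit}

The limit is governed by the function
\begin{equation}
\label{R}
R_\alpha(u)=\frac{\Gamma(u+q_\alpha)\,\Gamma(u+1-q_\alpha)}{\Gamma(u)\,\Gamma(u+1)},\qquad R_\alpha(u)R_\alpha(-u)=\frac1{1+V_\alpha(u)},
\end{equation}
where the second equation is Euler's reflection formula. By Stirling's series, $R_\alpha(u)\sim r_\alpha(-1/u)$ for large $u$ with ${\rm Re}\,u\ge0$, where
\begin{equation}
\label{r}
r_\alpha(z)=\exp\sum_{m\ {\rm odd}}\frac{2\big(B_{m+1}(0)-B_{m+1}(q_\alpha)\big)}{m(m+1)}\,z^m=\exp\Big(b_\alpha z-\frac{b_\alpha^2}6z^3+\dots\Big)
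\end{equation}
and the $B_m(q)$ are Bernoulli polynomials. Since $r_\alpha(z)r_\alpha(-z)=1$, the ratio
\begin{equation}
\label{edge}
\mathcal E_\alpha(z,z')=\frac{1-r_\alpha(z)r_\alpha(z')}{z+z'}=-b_\alpha-\frac{b_\alpha^2}2(z+z')+\frac{b_\alpha^2}6(z^2-zz'+z'^2)-\frac{b_\alpha^3}6(z+z')^2+\dots
\end{equation}
is a power series. In the untwisted sector $R_0=r_0=1$ and $\mathcal E_0=0$.

In Appendix \ref{app:B} we prove that, for every twist and all $u,u'>0$, as $\lambda\to\infty$
\begin{subequations}
\label{limits}
\begin{align}
e^{-\Lambda(u+u')}K(u,u')&\to\frac{\sqrt{uu'}\,R(u)R(u')}{2\pi(u+u')},\label{limK}\\
e^{-\Lambda u}L^\epsilon_m(u)&\to\delta_{\epsilon,+}\sqrt{\frac u{2\pi}}\,R(u)\,[z^m]\frac{r(z)}{1-uz},\label{limL}\\
E^{\epsilon\epsilon'}_{m,m'}&\to\delta_{\epsilon,\epsilon'}\,[z^mz'^{m'}]\,\mathcal E(z,z'),\label{limE}
\end{align}
\end{subequations}
where $[z^m]$ extracts a Taylor coefficient.

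The planar 2-point function is \eqref{limK}. The planar 3-point function is a single vertex,
\begin{equation}
C_{0,3}=\frac{\Lambda^{3/2}}{2\sqrt M}\sum_{\epsilon=\pm}\prod_{i=1}^3L^\epsilon_0(u_i)\ \sim\ \frac{\Lambda^{3/2}}{2\sqrt M}\prod_{i=1}^3\sqrt{\frac{u_i}{2\pi}}\,e^{\Lambda u_i}R_{\alpha_i}(u_i).
\end{equation}
In both cases a twisted fundamental loop multiplies the untwisted answer by
\begin{equation}
\label{rule}
R_\alpha(1)=\frac{\pi b_\alpha}{\sin\pi q_\alpha}.
\end{equation}
This is the factor $-\mathcal I_0(s_\alpha)/(2\sqrt{s_\alpha})$ of \cite{PV}, because $\mathcal I_0(s_\alpha)=-2\int_0^\infty\log(1+V_\alpha(iy))\,dy=-2\pi b_\alpha$.

\section{Higher point correlators at any genus}
\label{sec:npt}

\subsection{Strong coupling limit}

Expand a vertex in the sequences \eqref{nu}. A term $\nu^{\epsilon_1}_{m_1}\cdots\nu^{\epsilon_n}_{m_n}$ has a coefficient proportional to $\Lambda^{\sum m_i+n/2}$. The top degree part is \eqref{top} multiplied by $\frac12(1+(-1)^{\sum k_i})$, so it contains only terms with equal signs. Therefore
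\begin{equation}
\label{vertex}
\mathcal V_{h,n}=\Big(\frac{\Lambda^{3/2}}2\Big)^{2h-2+n}\Big[\sum_{\epsilon=\pm}\sum_{\{m_i\}}\prod_i\nu^\epsilon_{m_i}\int_{\Mb_{h,n}}\prod_i\psi_i^{m_i}+\dots\Big].
\end{equation}
The dots are finitely many products of $\nu$'s with coefficients $O(1/\Lambda)$. By \eqref{limits} all the factors $e^{-\Lambda u}L$ and $E$ stay bounded, so the dots do not contribute to the limit.

By \eqref{limE}, all the vertices of a connected graph must have the same sign $\epsilon$. By \eqref{limL}, this sign must be $+$ if the graph has a leg. Finally $\sum_{\mathsf v}(2h_{\mathsf v}-2+n_{\mathsf v})=2h-2+n$, so all graphs carry the same power of $\lambda$. For every $h\geq0$ and $n\ge1$ we thus obtain
\begin{equation}
\label{main}
\boxed{\ C_{h,n}=M^{1-\frac n2}\Big(\frac{\lambda^{3/4}}2\Big)^{2h-2+n}\prod_{i=1}^n\Big[\sqrt{\frac{u_i}{2\pi}}\,e^{u_i\sqrt\lambda}\,R_{\alpha_i}(u_i)\Big]\,\big(H_{h,n}+o(1)\big)\ }
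\end{equation}
Here $H_{0,1}=u_1^{-2}$ by \eqref{WP}, $H_{0,2}=(u_1+u_2)^{-1}$ by \eqref{limK}, and otherwise
\begin{equation}
\label{Hgraph}
H_{h,n}=\sum_{\mathcal G}\frac{M^{-\ell(\mathcal G)}}{|{\rm Aut}\,\mathcal G|}\sum_{\{\beta\}}\int_{\prod_{\mathsf v}\Mb_{h_{\mathsf v},n_{\mathsf v}}}\ \prod_{i=1}^n\frac{r_{\alpha_i}(\psi_i)}{1-u_i\psi_i}\ \prod_{\rm edges}\mathcal E_\beta(\psi,\psi').
\end{equation}
In the last product $\psi$ and $\psi'$ belong to the two halves of the edge. The sum \eqref{Hgraph} is a polynomial in the $u_i$ with rational coefficients. For vacuum graphs both signs $\epsilon$ contribute, and the coefficient of $N^{2-2h}$ in $\log\mathcal Z$ is
\begin{equation}
\label{free}
2M\Big(\frac{\lambda^{3/4}}2\Big)^{2h-2}\big(H_{h,0}+o(1)\big),\qquad h\ge2 .
\end{equation}

\subsection{Hodge integrals}

The sum \eqref{Hgraph} is a single integral. Let $\Mb_{h,\vec\alpha}$ be the compactified moduli space of $\mathbb Z_M$ covers of genus $h$ curves with monodromies $\rho^{\alpha_i}$ at the marked points. It has degree $M^{2h-1}$ over $\Mb_{h,n}$, from which we pull back the classes $\psi_i$ and $\kappa_m$ and the Hodge bundle $\mathbb E$. Let $\mathbb E_\pm$ be the bundles of holomorphic differentials on the cover on which the generator of $\mathbb Z_M$ acts as $\rho^{\pm1}$.

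Chiodo's formula \cite{Chiodo} gives their Chern characters. For even $m>0$ one has $\ch_m(\mathbb E_+)=-\ch_m(\mathbb E_-)$. For odd $m$,
\begin{equation}
\ch_m(\mathbb E_\pm)=\frac1{(m+1)!}\Big[B_{m+1}(0)\kappa_m-\sum_iB_{m+1}(q_{\alpha_i})\psi_i^m+\frac M2\sum_\beta B_{m+1}(q_\beta)\,\iota_{\beta*}\frac{\psi^m+\psi'^m}{\psi+\psi'}\Big],
\end{equation}
where $\iota_\beta$ is the boundary map for a node of twist $\beta$. The same statements hold for $\mathbb E$, with all the $q$'s set to zero.

The total Chern class of a bundle is $c=\exp\sum_m(-1)^{m-1}(m-1)!\,\ch_m$. In the following combination the even characters and the $\kappa$ classes cancel, and comparison with \eqref{r} gives
\begin{equation}
\log\big[c(\mathbb E_+)\,c(\mathbb E_-)\,c(\mathbb E^\vee)^2\big]=\sum_i\log r_{\alpha_i}(\psi_i)-\frac M2\sum_\beta\iota_{\beta*}\frac{\log r_\beta(\psi)+\log r_\beta(\psi')}{\psi+\psi'}.
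\end{equation}
The exponential of a class of this form is computed in \cite[Section 2]{JPPZ}; see \cite{Tseng} for general multiplicative classes. Its push-forward to $\Mb_{h,n}$ is the sum over stable graphs and twists with weight $M^{2h-1-\ell(\mathcal G)}/|{\rm Aut}\,\mathcal G|$, with $r_{\alpha_i}(\psi_i)$ on the legs and $\mathcal E_\beta(\psi,\psi')$ on the edges. This is the structure of \eqref{Hgraph}, and we conclude that
\begin{equation}
\label{hodge}
\boxed{\ H_{h,n}=M^{1-2h}\int_{\Mb_{h,\vec\alpha}}\frac{c(\mathbb E_+)\,c(\mathbb E_-)\,c(\mathbb E^\vee)^2}{\prod_{i=1}^n(1-u_i\psi_i)}\ }
\end{equation}
For $M=1$ the numerator is $1$, and one recovers the edge limit of the Gaussian model \cite{Okounkov}.

\subsection{The first non-planar corrections}

Let $\av{f}=\frac1M\sum_\beta f_\beta$. We need the sums
\begin{equation}
\label{sums}
\av b=\frac{1-M^{-2}}6,\qquad\av{b^2}=\frac{1-M^{-4}}{30},\qquad\frac1M\sum_\beta b_\beta\,b_{\beta+\alpha}=\av{b^2}-\frac{b_\alpha^2}6-\frac{b_\alpha}{3M^2}.
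\end{equation}
The two sides of the last one agree at $\alpha=0$, and both have the cyclic second difference $2M^{-2}(b_\alpha-\av b)$. We also use that $\psi_1$ on $\Mb_{1,1}$, and $\psi_1^2$ and $\psi_1\psi_2$ on $\Mb_{1,2}$, all integrate to $1/24$. In the three examples below, an edge that disconnects the graph has zero twist, so such graphs drop out.

\subsubsection{The twisted 2-point function}

Three graphs contribute to $H_{1,2}$ with twists $\pm\alpha$: a genus one vertex, a genus zero vertex with a loop, and two genus zero vertices joined by two edges. In this order they give
\begin{align}
H_{1,2}&=\frac{u_1^2+u_1u_2+u_2^2+2b_\alpha(u_1+u_2)+2b_\alpha^2}{24}-\frac{(u_1+u_2+2b_\alpha)\av b+\av{b^2}}2+\frac1{2M}\sum_\beta b_\beta b_{\beta+\alpha}\nonumber\\
&=\frac{u_1^2+u_1u_2+u_2^2}{24}-\frac{M^2-1}{12M^2}(u_1+u_2)+\frac{b_\alpha}{12}(u_1+u_2-2).
\end{align}
For fundamental loops the dependence on $\alpha$ cancels. Keeping the leading power of $\lambda$ at each order in $1/N$, we find
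\begin{equation}
\label{WW1}
\langle W_\alpha W_\alpha^\dagger\rangle^c\sim\frac{e^{2\sqrt\lambda}}{4\pi N^2}\,R_\alpha(1)^2\Big[1-\frac{M^2-4}{48M^2}\,\frac{\lambda^{3/2}}{N^2}+\dots\Big].
\end{equation}
In the $\mathbb Z_2$ quiver the term $\lambda^{3/2}/N^2$ is therefore absent.

\subsubsection{Checks against known results}

For one loop $H_{1,1}=\frac u{24}-\frac12\av b$. The first term is the $\mathcal N=4$ contribution, so
\begin{equation}
\frac{\langle W_0\rangle}{\sqrt M\,\langle W\rangle_{\mathcal N=4}}\sim1-\frac{M^2-1}{48M^2}\,\frac{\lambda^{3/2}}{N^2}+\dots
\end{equation}
This agrees with equations (1.5) and (1.8) of \cite{BK}.

For the genus two free energy the graphs are a genus one vertex with a loop, a genus zero vertex with two loops, and two vertices joined by three edges:
\begin{equation}
H_{2,0}=\frac{\av{b^2}-4\av{b^3}}{288}+\frac{\av b\av{b^2}}4-\frac1{12M^2}\sum_{\beta,\gamma}b_\beta b_\gamma b_{\beta+\gamma}=\frac{\av{b^2}}{32}.
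\end{equation}
The last step uses \eqref{sums}. By \eqref{free}, the $1/N^2$ term of $-\log\mathcal Z$ is $-\lambda^{3/2}(M^4-1)/(1920M^3)$, again as in equation (1.5) of \cite{BK}.

\section{Planar correlators}
\label{sec:planar}

\subsection{When the simple rule holds}

In genus zero $\mathbb E=0$, and the numerator of \eqref{hodge} is $c(\mathbb E_+\oplus\mathbb E_-)$. The bundles $\mathbb E_\pm$ are direct summands of the Hodge bundle of the cover, which is nef \cite{Kollar}. The $\psi_i$ are nef as well. Hence every term in the expansion of \eqref{hodge} is non-negative \cite[Section 8.2]{Lazarsfeld}. Keeping only the term $1$ in the numerator, we get
\begin{equation}
\label{bound}
H_{0,n}\ge(u_1+\dots+u_n)^{n-3}.
\end{equation}
The right-hand side is the $\mathcal N=4$ value. So the rule \eqref{rule} describes a connected correlator exactly when \eqref{bound} is saturated.

Take all the loops twisted and let $A=\sum_iq_{\alpha_i}$, an integer between $1$ and $n-1$. We now show that
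\begin{equation}
\label{iff}
\text{equality holds in \eqref{bound}}\quad\Longleftrightarrow\quad A=1\ \text{ or }\ A=n-1 .
\end{equation}
The ranks of $\mathbb E_\pm$ are $A-1$ and $n-A-1$. If one of them vanishes, the relations $\ch_m(\mathbb E_+)=(-1)^{m+1}\ch_m(\mathbb E_-)$ make the numerator equal to $1$. This proves one direction, and covers $n\le3$.

For the converse start from $n=4$, where \eqref{Hgraph} reads
\begin{equation}
H_{0,4}=\sum_iu_i+\sum_ib_{\alpha_i}-\sum_{j=2}^4b_{\alpha_1+\alpha_j}.
\end{equation}
After relabelling, and replacing all $q\to1-q$ if necessary, $q_{\alpha_1}$ is the smallest of the numbers $q_{\alpha_i}$ and $1-q_{\alpha_i}$. Then $b_{\alpha_1+\alpha_j}=b_{\alpha_1}+b_{\alpha_j}-2q_{\alpha_1}q_{\alpha_j}$, and the $b$'s add up to $2q_{\alpha_1}(A-1)$. Thus
\begin{equation}
\label{four}
H_{0,4}=\sum_iu_i+2\,\delta_{A,2}\min_i\{q_{\alpha_i},1-q_{\alpha_i}\}.
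\end{equation}
The second term is the degree of $\mathbb E_+\oplus\mathbb E_-$, known from \cite{EKZ}.

Next let $n\ge5$ and $2\le A\le n-2$. We may assume $A\le n-A$. Unless all the $q$'s equal $\frac12$, the two smallest have sum less than $1$, and we let the corresponding points collide. If all the $q$'s equal $\frac12$, we let three points collide. In both cases we reach a boundary copy of the same problem, with fewer points and with both $A$ and $n-A$ still at least $2$. Iterating, we arrive at a curve on which the nef class $c_1=c_1(\mathbb E_+\oplus\mathbb E_-)$ has positive degree, by \eqref{four}.

On $\Mb_{0,n}$ the class $\kappa_1$ is ample \cite{Cornalba}, and $\sum_i\psi_i-\kappa_1$ is the effective boundary class. It follows that $\int c_1(\sum_i\psi_i)^{n-4}\ge\int c_1\kappa_1^{n-4}>0$. Some term of \eqref{hodge} linear in $c_1$ is then positive, which proves \eqref{iff}.

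\subsection{Irreducible correlators}

Set $u_i=1$ and decompose a full correlator into connected ones. Only the partitions of the loops into blocks of zero total twist contribute. Let $p$ be the largest number of blocks in such a partition. Then \eqref{genus} and \eqref{main} give, at leading order in $N$,
\begin{equation}
\label{full}
\langle W_{\alpha_1}\cdots W_{\alpha_n}\rangle\simeq\frac{M^{p-\frac n2}}{N^{2n-2p}}\Big(\frac{\lambda^{3/4}}2\Big)^{n-2p}\prod_{i=1}^n\frac{e^{\sqrt\lambda}R_{\alpha_i}(1)}{\sqrt{2\pi}}\ \Big[\sum_{\pi}\prod_{B\in\pi}H_{0,|B|}+o(1)\Big],
\end{equation}
where $\pi$ runs over the partitions with $p$ blocks. By \eqref{bound} the sum is strictly positive, so $N^{2p-2n}$ is the true leading power. In particular, a correlator of twisted loops is reducible if and only if $p=\lfloor n/2\rfloor$. This is the criterion asked for in \cite{PV}.

By \eqref{iff}, the irreducible correlator $\langle W_1^M\rangle$ has $H_{0,M}=M^{M-3}$ and obeys the simple rule. The rule first fails in \eqref{full} for $M=5$. For example $\langle W_1W_3W_3W_3\rangle$ has $H_{0,4}=22/5$, and exceeds the prediction of the rule by the factor $11/10$.

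\subsection{The generating function}

All the numbers $H_{0,n}$ with $u_i=1$ can be summed. Introduce $M$ variables $\tau_\alpha$ and angles $\theta_0,\dots,\theta_M=\theta_0+2\pi$ such that
\begin{equation}
\label{theta}
\theta_{I+1}-\theta_I=\frac{2\pi}M-\frac2M\sum_{\alpha=1}^{M-1}\sin(\pi q_\alpha)\,\rho^{\alpha I}\,\tau_\alpha .
\end{equation}
Define the integrals of trigonometric polynomials
\begin{equation}
\label{Jone}
\mathcal J_\alpha(\tau)=\frac{R_\alpha(1)}{4\pi}\,e^{-\tau_0}\sum_{I=0}^{M-1}\rho^{-\alpha I}\int_{\theta_I}^{\theta_{I+1}}d\phi\prod_{I'=0}^{M-1}4\sin^2\frac{\phi-\theta_{I'}}2 .
\end{equation}
In Appendix \ref{app:C} we prove that, as formal power series,
\begin{equation}
\label{gen}
\boxed{\ \sum_{n\ge1}\sum_{\{\alpha_i\}}\frac{j_{\alpha_1}\cdots j_{\alpha_n}}{(n-1)!}\,H_{0,n}=\tau_0-\frac12\sum_\alpha\tau_\alpha\tau_{-\alpha},\qquad j_\alpha=-\sum_\beta\tau_\beta\frac{\partial\mathcal J_\alpha}{\partial\tau_\beta}\ }
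\end{equation}
Since $j_\alpha=\tau_\alpha+O(\tau^2)$, the second equation can be inverted. For $M=1$ it reads $j=\tau e^{-\tau}$, and \eqref{gen} gives $H_{0,n}=n^{n-3}$.

\subsubsection{The \texorpdfstring{$\mathbb Z_2$}{Z2} quiver}

For $M=2$ the integrals are
\begin{equation}
\mathcal J_0=e^{-\tau_0}(2-\cos\tau_1),\qquad\mathcal J_1=-\tfrac14e^{-\tau_0}\big[\tau_1(2-\cos\tau_1)+3\sin\tau_1\big].
\end{equation}
To keep only twisted loops we set $j_0=0$, which gives
\begin{equation}
\tau_0=\frac{\tau_1\sin\tau_1}{2-\cos\tau_1},\qquad j_1=e^{-\tau_0}\,\frac{\tau_1\cos^4(\tau_1/2)}{2-\cos\tau_1}.
\end{equation}
With $y=\tau_1^2$ we have $j_1^2=y\exp(-4y+\frac{13}8y^2-\frac{323}{360}y^3+\dots)$, and the generating function is $\frac12y-\frac76y^2+\frac{21}{20}y^3-\frac{2083}{2520}y^4+\dots$. Lagrange inversion yields
\begin{equation}
H_{0,2}=\frac12,\qquad H_{0,4}=5,\qquad H_{0,6}=\frac{697}2,\qquad H_{0,8}=68949,
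\end{equation}
while the $\mathcal N=4$ values are $\frac12$, $4$, $216$ and $32768$. The second number agrees with \eqref{four}. The third can be checked from \eqref{Hgraph}: the single vertex gives $\frac{12357}{32}$, and each of the ten trees with one twisted edge gives $-\frac{241}{64}$.

\section{Conclusions}
\label{sec:concl}

We have determined the leading strong coupling term of all connected correlators of coincident Wilson loops in the $\mathbb Z_M$ quiver, at every order in $1/N$. The Gamma function factor in \eqref{main} is the part already visible with two or three loops. The rest of the dependence on the twists is the Hodge integral \eqref{hodge}, which first becomes non-trivial at four points or at genus one. It arises because the asymptotic series of the Wiener--Hopf factor \eqref{R} has the same Bernoulli coefficients as Chiodo's formula.

Up to signs, the integrals \eqref{hodge} are equivariant Gromov--Witten invariants of $[\mathbb C^2/\mathbb Z_M]\times\mathbb C^2$ with weights $(-1,-1,1,1)$. They appear with the coupling $\lambda^{3/4}/2N$, the double scaling parameter of \cite{BKT2}. The orbifold $\mathbb C^2/\mathbb Z_M$ is also the local geometry of the dual background near its singular locus. It would be interesting to derive \eqref{hodge} from the string worldsheet.

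Our result concerns the leading power of $\lambda$ at each genus. We have not computed the corrections in $1/\sqrt\lambda$, for which the exact formula \eqref{exact} could be combined with the methods of \cite{BKT2,DLP}. We also make no claim about the sum over genera. Another natural step is the extension to the unequal couplings and the other quivers of \cite{BBKLP}.

\appendix

\section{Identities and bounds for Bessel functions}
\label{app:A}

\paragraph{Convergence.}
For any $\varrho>1$ one has $|J_k(x)|\le\varrho^{-k}e^{|x|(\varrho-1/\varrho)/2}$, and also $|J_k(x)|\le|x/2|^k/k!$. Choosing $\Lambda(\varrho-1/\varrho)<2\pi$ shows that $\X_{k,k}$ decays exponentially in $k$. Since $\X$ is semi-definite, $\X_{k,l}^2\le\X_{k,k}\X_{l,l}$. Hence $\X$ is bounded, and $\D-1$, which equals $s\X+s^2\X\D\X$ on indices $\geq2$, decays exponentially in both indices. All the sums in \eqref{exact} therefore converge.

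\paragraph{Two sums.}
The recursion $2kI_k(x)=x(I_{k-1}(x)-I_{k+1}(x))$ makes the following sums telescope:
\begin{align}
\sum_{k\ge1}kI_k(x)&=\frac x2\big(I_0(x)+I_1(x)\big),\\
K_0(u,u')\equiv\sum_{k\ge1}e_k(u)e_k(u')&=\frac{\Lambda uu'}{2(u+u')}\big[I_0(\Lambda u)I_1(\Lambda u')+I_1(\Lambda u)I_0(\Lambda u')\big].\label{K0}
\end{align}
Let $\phi^\epsilon_m(u)=\sum_k(\nu^\epsilon_m)_ke_k(u)$, so that $\phi^-_m(u)=\phi^+_m(-u)$. Bessel's equation gives
\begin{equation}
\phi^+_m(u)=\frac{\Phi_m(\Lambda u)}{2^mm!\,\Lambda^{m+\frac12}},\qquad\Phi_m(x)=\big((x\partial_x)^2-x^2-1\big)^m\,\frac x2\big(I_0(x)+I_1(x)\big).
\end{equation}

\paragraph{Asymptotics.}
The differential operator maps $x^de^{\pm x}$ to $(\pm(2d+1)x+d^2-1)x^de^{\pm x}$. Hankel's expansions then give, for large $x$ with ${\rm Re}\,x\ge0$,
\begin{equation}
e^{-x}\Phi_m(x)=\frac{2^mm!}{\sqrt{2\pi}}\,x^{m+\frac12}+O(|x|^{m-\frac12}),\qquad
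e^{-x}\Phi_m(-x)=O(x^{m-\frac12})\ \ \text{for } x>0.
\end{equation}
So for $\Lambda\to\infty$, with ${\rm Re}\,u\ge0$, $u\neq0$ and $u'>0$,
\begin{equation}
\label{pointwise}
e^{-\Lambda u}\phi^+_m(u)\to\frac{u^{m+\frac12}}{\sqrt{2\pi}},\qquad e^{-\Lambda u'}\phi^-_m(u')\to0,\qquad e^{-\Lambda(u+u')}K_0(u,u')\to\frac{\sqrt{uu'}}{2\pi(u+u')}.
\end{equation}

\paragraph{Uniform bounds.}
Let $u$ be imaginary and $\Lambda\ge1$, and let $C$ denote constants independent of both. From $|J_0(x)|,|J_1(x)|\le|x|^{-1/2}$ we get
\begin{equation}
\label{bound1}
|\phi^+_0(u)|\le C|u|^{1/2},\qquad e^{-\Lambda u'}|K_0(u,u')|\le\frac{C|u|^{1/2}}{1+|u|}.
\end{equation}
By dominated convergence, the last limit in \eqref{pointwise} also holds in the norm of \eqref{product}.

We need a version of $\phi^+_m$ with no $e_1$ component. For $m\ge1$ this component is absent already, because of the factor $k^2-1$. In general we set
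\begin{equation}
\tilde\phi_m=\phi^+_m-G_m,\qquad G_m(u)=\delta_{m,0}\,\frac{K_0(u,1)}{\sqrt\Lambda\,I_1(\Lambda)},\qquad e^{-\Lambda u}G_m\to\sqrt{\frac u{2\pi}}\,\frac{\delta_{m,0}}{1+u}.
\end{equation}
Then
\begin{equation}
\label{bound2}
|\tilde\phi_m(u)|\le C\big(|u|^{3/2}+|u|^{m+\frac12}\big).
\end{equation}
For $m\ge1$ this follows from $\Phi_m(x)=O(x^2)$ at small $x$ and from the behaviour at large $x$. For $m=0$ it follows from
\begin{equation}
\tilde\phi_0(u)=\frac{\sqrt\Lambda\,u}{2(1+u)}\Big[u\big(I_0(\Lambda u)+I_1(\Lambda u)\big)+\Big(1-\frac{I_0(\Lambda)}{I_1(\Lambda)}\Big)I_1(\Lambda u)\Big],
\end{equation}
using $1-I_0(\Lambda)/I_1(\Lambda)=O(1/\Lambda)$ and $|J_1(x)|\le|x|^{1/2}$.

\section{The strong coupling limit of legs and edges}
\label{app:B}

Here we prove \eqref{limits}. For $\alpha=0$ the only non-zero entry of $\D-1$ is $(\D-1)_{1,1}=-1$. Its contribution is $O(1/\Lambda)$, and \eqref{limits} reduces to \eqref{pointwise}. We therefore fix $\alpha\ne0$ and drop this label.

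\subsection{The limiting Hilbert space}

Let $\sigma=1+V$ and $\langle f,g\rangle_\sigma=\langle f,\sigma g\rangle$. Let $\mathcal H$ be the closed span of the $e_k$ with $k\ge2$. Since $\X$ is bounded, the two norms are equivalent on $\mathcal H$ at fixed $\Lambda$. Let $\mathbb H^2_\pm$ be the Hardy spaces of the right and left half-planes, which are orthogonal complements in $L^2(dy)$.

By \eqref{R}, $|R(iy)|^2=1/\sigma(iy)$. So $f\mapsto f/(\sqrt u\,R)$ is an isometry from the $\sigma$-norm onto $L^2(dy)$. The function $(1+u)R(u)/u$ is analytic for ${\rm Re}\,u\ge0$, and bounded there above and below. Define
\begin{equation}
\mathcal W_\Lambda=e^{-\Lambda u}\,\mathcal H,\qquad\mathcal W=\sqrt u\,R(u)\,\mathbb H^2_+ ,
\end{equation}
and let $\Pi_\Lambda$ and $\Pi$ be the $\sigma$-orthogonal projections on these spaces. We claim that $\Pi_\Lambda\to\Pi$ strongly.

First, $\mathcal W_\Lambda\subset\mathcal W$. Indeed, for $k\ge2$ the function $e^{-\Lambda u}e_k(u)/(\sqrt u\,R(u))$ is analytic in the right half-plane and bounded by a constant times $(1+|u|)^{-1}$.

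Second, let $\eta$ be smooth with compact support in $(0,\infty)$, and let $\hat\eta$ be its Laplace transform. As soon as the support lies in $(0,2\Lambda)$,
\begin{equation}
e^{\Lambda u}u^2\hat\eta(u)=\int dx\,\eta''(x)\,e^{u(\Lambda-x)}=2\sum_{k\ge2}I_k(\Lambda u)\int dx\,\eta''(x)\,T_k\Big(1-\frac x\Lambda\Big).
\end{equation}
The terms $k=0,1$ vanish after integration by parts, and the other coefficients decay faster than any power. So $u^2\hat\eta\in\mathcal W_\Lambda$ for all large $\Lambda$.

Third, these functions are dense in $\mathcal W$. We have
\begin{equation}
\frac{u^2\hat\eta}{\sqrt u\,R}=\Big[\frac{\sqrt u}{1+u}\cdot\frac u{(1+u)R}\Big]\,(1+u)^2\hat\eta .
\end{equation}
The functions $(1+u)^2\hat\eta$ are dense in $\mathbb H^2_+$, because $(1-\partial_x)^2g=0$ has no non-zero solution in $L^2(0,\infty)$. The bracket is a bounded outer function, so multiplication by it has dense range by Beurling's theorem \cite{Hoffman}. The three statements together prove the claim.

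By \eqref{D}, $K(u,u')$ is the reproducing kernel of $\mathcal H$ for the $\sigma$-product. So $e^{-\Lambda(u+u')}K(u,u')$ is the reproducing kernel of $\mathcal W_\Lambda$, and is obtained by applying $\Pi_\Lambda$ to that of $\mathcal W$. By Cauchy's formula the latter is the right-hand side of \eqref{limK}. Strong convergence of $\Pi_\Lambda$ now gives \eqref{limK}.

\subsection{The legs}

Write $F^\epsilon_m=L^\epsilon_m-\phi^\epsilon_m$. The coefficients of this function on the $e_k$ form the sequence $(\D-1)\nu^\epsilon_m$. For $k\ge2$ they equal $s(\X\D\nu^\epsilon_m)_k=-\langle e_k,VL^\epsilon_m\rangle$. Hence $L^+_m-\phi^+_m/\sigma$ is $\sigma$-orthogonal to $\mathcal H$. Moreover $L^+_m-\tilde\phi_m$ belongs to $\mathcal H$. These two facts give
\begin{equation}
\label{proj}
e^{-\Lambda u}\big(L^+_m-\tilde\phi_m\big)=-\Pi_\Lambda\big(e^{-\Lambda u}\xi_m\big),\qquad\xi_m=\tilde\phi_m-\frac{\phi^+_m}\sigma=\frac V\sigma\,\phi^+_m-G_m .
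\end{equation}
By \eqref{bound1} and \eqref{bound2}, $|\xi_m(iy)|$ is at most $C|y|^{3/2}$ for $|y|\le1$ and $C|y|^{-1/2}$ for $|y|\ge1$. This bound has finite $\sigma$-norm. So $e^{-\Lambda u}\xi_m$ converges in the $\sigma$-norm to its pointwise limit $\xi_m^\infty$.

Let $p_m(u)=[z^m]\,r(z)/(1-uz)$. This is the polynomial part at infinity of $u^m/R(u)$ in the right half-plane, and also of $u^mR(-u)$ in the left half-plane. Using $1/\sigma=R(u)R(-u)$ we have
\begin{equation}
\frac{\sqrt{2\pi}\,\xi^\infty_m}{\sqrt u\,R(u)}=\Big[\frac1{R(u)}\Big(u^m-\frac{\delta_{m,0}}{1+u}\Big)-p_m(u)\Big]+\Big[p_m(u)-u^mR(-u)\Big].
\end{equation}
The first bracket is analytic on the right, regular at $u=0$ and $O(1/u)$, so it lies in $\mathbb H^2_+$. The second lies in $\mathbb H^2_-$. The projection $\Pi$ keeps the first one. Inserting this in \eqref{proj} we obtain, in the norm of \eqref{product},
\begin{equation}
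\label{L2}
e^{-\Lambda u}F^+_m\to\sqrt{\frac u{2\pi}}\,f_m,\qquad\sqrt V\,e^{-\Lambda u}L^+_m\to\sqrt V\sqrt{\frac u{2\pi}}\,R\,p_m,\qquad f_m\equiv R\,p_m-u^m\in\mathbb H^2_+ .
\end{equation}
For the second limit we also used that $\sqrt V\tilde\phi_m$ is dominated, by \eqref{bound2}.

At a point $u'>0$ we have $F^\epsilon_m(u')=\langle K_0(\cdot,u'),F^\epsilon_m\rangle$. For $\epsilon=+$, equations \eqref{pointwise} and \eqref{L2} give
\begin{equation}
e^{-\Lambda u'}F^+_m(u')\to\sqrt{\frac{u'}{2\pi}}\int\frac{dy}{2\pi}\,\frac{f_m(iy)}{u'-iy}=\sqrt{\frac{u'}{2\pi}}\,f_m(u').
\end{equation}
For $\epsilon=-$ we use $F^-_m(u)=F^+_m(-u)$, which holds because $\D$ preserves parity. The integrand is then $e^{-2i\Lambda y}$ times a function that converges in $L^1$, and the integral tends to zero by the Riemann--Lebesgue lemma. Adding $\phi^\epsilon_m(u')$ from \eqref{pointwise} proves \eqref{limL}.

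\subsection{The edges}

The identity $1-\D=(\D-1)^2-s\,\D\X\D$ gives
\begin{equation}
-E^{\epsilon\epsilon'}_{m,m'}=\langle F^\epsilon_m,F^{\epsilon'}_{m'}\rangle+\langle L^\epsilon_m,VL^{\epsilon'}_{m'}\rangle .
\end{equation}
For $\epsilon\ne\epsilon'$ this tends to zero, by \eqref{L2} and the Riemann--Lebesgue lemma. By parity $E^{--}=E^{++}$. For this last case, \eqref{L2} and $V|R|^2=1-|R|^2$ give, with $u=iy$,
\begin{equation}
\label{Eint}
E^{++}_{m,m'}\to\int\frac{dy}{2\pi}\Big[\bar u^mf_{m'}+\bar f_m\,u^{m'}+\bar u^mu^{m'}-\bar p_m\,p_{m'}\Big].
\end{equation}
Write $(-u)^mf_{m'}(u)$ as a polynomial plus a remainder $c_{m,m'}/u+O(u^{-2})$, analytic in the right half-plane. The integrand of \eqref{Eint} is integrable, so all its polynomial terms cancel. Closing the contour on the right, the principal value integral of the remainder is $c_{m,m'}/2$. The limit is therefore $\frac12(c_{m,m'}+c_{m',m})$.

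Finally, set $u=-1/z$. The asymptotic series of $f_{m'}$ is
\begin{equation}
[z'^{m'}]\,\frac{r(z)r(z')-1}{1-uz'}=-z\,[z'^{m'}]\,\mathcal E(z,z').
\end{equation}
Hence $c_{m,m'}=[z^mz'^{m'}]\,\mathcal E(z,z')$, which is symmetric. This proves \eqref{limE}.

\section{The planar generating function}
\label{app:C}

Here we prove \eqref{gen}. The argument follows Givental's description of genus zero theories \cite{Givental}. The function $\mathcal J(\tau,v)$ below plays the role of the $J$-function of $[\mathbb C^2/\mathbb Z_M]$, which was computed in \cite{CCIT}. We derive what we need directly from \eqref{Hgraph}.

\subsection{Summing the trees}

We identify a vector $(t_\alpha)$ with the function $t(I)=\sum_\alpha t_\alpha\rho^{\alpha I}$ on the nodes, and use the pairing $(t,t')=\sum_\alpha t_\alpha t'_{-\alpha}$. The operator $r(z)$ multiplies $t_\alpha$ by $r_\alpha(z)$. For a vector-valued series $t(z)=\sum_kt^{(k)}z^k$, let $\mathcal F(t)$ be the exponential generating function of the trees in \eqref{Hgraph}, with $r(\psi)t(\psi)$ on each leg. The numbers $H_{0,n}$ correspond to $t=j/(1-z)$. We encode the gradient of $\mathcal F$ as
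\begin{equation}
\nabla\mathcal F=\sum_{k\ge0}(-z)^{-k-1}\,\frac{\partial\mathcal F}{\partial t^{(k)}} .
\end{equation}
Let $Q[T]$ be the same gradient for a single vertex with input $T(z)$, taken node by node. A standard form of the genus zero intersection numbers \cite{Givental} is the following. If $c$ and the coefficients of the power series $g(z)+1$ are formally small, then
\begin{equation}
\label{point}
z\,e^{-c/z}g(z)=-z+T(z)+Q[T](z),
\end{equation}
where $T$ is defined by the non-negative powers of $z$ on the left.

Let $T$ be the sum of everything that can be attached to a half-edge, namely a leg or an edge followed by a rooted tree. Write $[\ ]_+$ and $[\ ]_-$ for the non-negative and negative powers of $z$. From the identity
\begin{equation}
\mathcal E(z,\psi)=-r(z)\Big[\frac{r(-z)}{-z-\psi}\Big]_+
\end{equation}
we find
\begin{equation}
\label{tree}
T=r(z)\big(t-[r(-z)Q[T]]_+\big),\qquad\nabla\mathcal F=[r(-z)Q[T]]_- .
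\end{equation}
The first equation determines $T$ uniquely order by order, since $Q$ is at least quadratic. Because $r$ acts trivially on the untwisted sector, the two equations combine into $r(z)(-z+t+\nabla\mathcal F)=-z+T+Q[T]$. We obtain a criterion:
\begin{quote}
If at every node $r(z)f(z)$ has the form of the left-hand side of \eqref{point}, then $[f]_-=\nabla\mathcal F(t)$ with $t=z+[f]_+$.
\end{quote}

\subsection{An explicit solution}

With the angles \eqref{theta}, define
\begin{equation}
\Omega_I(\tau,v)=e^{-v\tau_0}\frac M{2\pi}\int_{\theta_I}^{\theta_{I+1}}d\phi\prod_{I'}\Big|2\sin\frac{\phi-\theta_{I'}}2\Big|^{2v},\qquad\mathcal J_\alpha(\tau,v)=\frac{R_\alpha(v)}{M\,\Omega^0(v)}\sum_I\rho^{-\alpha I}\,\Omega_I,
\end{equation}
where $\Omega^0(v)=\Gamma(2v+1)/\Gamma(v+1)^2$ is the value of $\Omega_I$ at $\tau=0$. Mapping each interval to $[0,1]$ shows that $\Omega_I$ is analytic in $\tau$ near $0$ and in $v$ for ${\rm Re}\,v>-\frac12$. At $v=1$ we recover \eqref{Jone}.

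We first show that the Taylor coefficients of $\mathcal J$ in $\tau$ are polynomials in $v$. Shift $\phi$ so that $\sum_I\theta_I$ has the value it takes for $\theta_I=(2I-1)\pi/M$. Up to a sign, the product of sines is then
\begin{equation}
2\cos\frac{M\phi}2+\sum_{\beta=1}^{M-1}x_\beta\,e^{i(\beta-M/2)\phi},
\end{equation}
with $x_\beta$ analytic in $\tau$ and zero at $\tau=0$. For large $v$ we can differentiate under the integral without boundary terms. We use
\begin{equation}
\frac1\pi\int_{-\pi/2}^{\pi/2}d\omega\,(2\cos\omega)^{\mu}e^{i\mu'\omega}=\frac{\Gamma(\mu+1)}{\Gamma(1+\frac{\mu+\mu'}2)\,\Gamma(1+\frac{\mu-\mu'}2)} .
\end{equation}
With $A=\sum_iq_{\beta_i}$, $\alpha=\sum_i\beta_i$ and $\tau_0=0$, this gives
\begin{equation}
\partial_{x_{\beta_1}}\cdots\partial_{x_{\beta_n}}\frac{\Omega_I}{\Omega^0}\Big|_{x=0}=\frac{\rho^{\alpha I}\,\Gamma(v+1)^2}{\Gamma(1+v-A)\,\Gamma(1+v-n+A)} .
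\end{equation}
For $n\ge1$ we have $0<A<n$, and $A-q_\alpha$ is an integer. So the product of this expression with $R_\alpha(v)$ is a polynomial in $v$. It is divisible by $v$, and by $v^2$ if $\alpha=0$. For $\alpha\neq0$ the linear term follows from $R_\alpha(v)\approx\pi v/\sin\pi q_\alpha$ and $\Omega_I(\tau,0)=\frac M{2\pi}(\theta_{I+1}-\theta_I)$. By \eqref{theta},
\begin{equation}
\mathcal J(\tau,v)=1-v\,\tau+v^2\mathcal J^{(2)}(\tau)+O(v^3).
\end{equation}

Now put $v=1/z$. The logarithm of the integrand of $\Omega_I$ is strictly concave on its interval. So Laplace's method gives, order by order in $\tau$, an asymptotic series $\Omega_I/\Omega^0\sim e^{-c_I(\tau)/z}g_I(\tau,z)$. Here $g_I$ is a power series in $z$, and $c_I=0$, $g_I=1$ at $\tau=0$. Since $1/R_\alpha(1/z)\sim r_\alpha(z)$, these series are the node components of $r(z)\mathcal J$. This form is preserved by the operator $z\,\tau\cdot\partial_\tau$. The criterion therefore applies both to $-z\mathcal J$ and to
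\begin{equation}
f=-z\,\mathcal J+\frac z{1-z}\,\mathcal B(z),\qquad\mathcal B(z)=-z\,\tau\cdot\partial_\tau\mathcal J=\tau-\frac1z\,\tau\cdot\partial_\tau\mathcal J^{(2)}+O(z^{-2}).
\end{equation}
At each order in $\tau$, $\mathcal B$ is a polynomial in $1/z$. Expanding $1/(1-z)$ in powers of $z$ we find
\begin{equation}
\label{fparts}
z+[f]_+=\frac{\mathcal B(1)}{1-z},\qquad-[z^{-1}]f=\mathcal J^{(2)}-\tau\cdot\partial_\tau\mathcal J^{(2)}+\tau-\mathcal B(1).
\end{equation}
The first equation says that $f$ corresponds to the source $j=\mathcal B(1)$. This is the second relation in \eqref{gen}.

The untwisted component of $-[z^{-1}]f$ is the derivative of $\mathcal F$ that inserts an untwisted point with no $\psi$ class. The bundles $\mathbb E_\pm$ do not depend on such a point. By the string equation, inserting it multiplies $H_{0,n}$ by $\sum_iu_i$, and adds the term $\frac12(t^{(0)},t^{(0)})$ from $\Mb_{0,3}$.

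For $-z\mathcal J$ the input is $t=\tau$, so all $u_i=0$ and $\mathcal J^{(2)}_0=\frac12(\tau,\tau)$. For $f$ all $u_i=1$, and the second equation in \eqref{fparts} becomes
\begin{equation}
\sum_{n\ge2}\frac n{n!}\sum_{\{\alpha_i\}}j_{\alpha_1}\cdots j_{\alpha_n}H_{0,n}=\tau_0-j_0-\frac12(\tau,\tau).
\end{equation}
The term $j_0$ is the $n=1$ term of \eqref{gen}, and the proof is complete.

\end{document}
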